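# Multi-dimensional G-BSDEs beyond diagonal generators: the sharp coupling condition and generic well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Liu proved that a Lipschitz system of G-BSDEs has a unique solution if the $l$-th generator depends on $z$ only through $z^l$. We determine how far this assumption can be relaxed. For nonlinear $G$, a dependence pattern gives unique solvability for all Lipschitz data if and only if no off-diagonal $z$-dependence lies on a cycle of the dependence graph. In that case we find the optimal Hölder exponent of the solution map. For every other pattern, both existence and uniqueness can fail. With no structural assumption, we prove existence, uniqueness and stability for a dense $G_\delta$ set of Lipschitz data.

## 1. Introduction

### 1.1 The equation

Let $B$ be a $d$-dimensional G-Brownian motion on $[0,T]$, with $G$ non-degenerate. Thus $G(M)=\frac12\max_{\Sigma\in\Gamma}\operatorname{tr}(\Sigma M)$ for a compact convex set $\Gamma$ of positive definite matrices. The function $G$ is nonlinear exactly when $\Gamma$ has more than one point.

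We use the standard spaces $L_G^p,S_G^p,H_G^p,M_G^p$ of [5, 9], omitting dimensions. Let $\mathcal A_G^p$ consist of the processes in $S_G^p$ whose components are non-increasing G-martingales starting at $0$. Put
$$\mathfrak S^p=S_G^p\times H_G^p\times\mathcal A_G^p,\qquad \|(Y,Z,K)\|_p=\|Y\|_{S^p}+\|Z\|_{H^p}+\|K\|_{S^p}.$$

Write $A_t=(t,(\langle B^i,B^j\rangle_t)_{i,j})$ and $F^l=(f^l,(g^l_{ij})_{i,j})$. We study
$$Y^l_t=\xi^l+\int_t^TF^l(s,Y_s,Z_s)\cdot dA_s-\int_t^TZ^l_s\,dB_s-(K^l_T-K^l_t),\qquad 1\le l\le n. \tag{1}$$

Fix $\beta>1$ and $L>0$. Let $\mathcal D=\mathcal D(\beta,L)$ be the set of data $D=(\xi,F)$ such that $\xi\in L_G^\beta$, $F(\cdot,y,z)\in M_G^\beta$ for all $(y,z)\in\mathbb R^n\times\mathbb R^{n\times d}$, and
$$|F(t,y,z)-F(t,y',z')|\le L(|y-y'|+|z-z'|).$$

A *solution* is a triple $\Theta=(Y,Z,K)$ that satisfies (1) and belongs to $\mathfrak S^p$ for some $p>1$. In [5, 9] one requires only $K_T\in L_G^p$. This is equivalent, since (1) then gives $K\in S_G^p$ for $p$ close to $1$.

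### 1.2 Previous results

For linear $G$ one has $K=0$, and Lipschitz systems need no structural condition (Pardoux and Peng [11]). For general $G$, Hu, Ji, Peng and Song [5] solved the scalar equation. Liu [9] solved (1) for *diagonal* generators, meaning that $F^l$ depends on $z$ only through $z^l$.

Later work treats diagonally quadratic generators (Hu, Tang and Wang [7]), reflected systems (Li and Liu [8]) and mean-reflected systems (Lin, Wang and Zhao [10]). To my knowledge, all existing well-posedness theorems for systems keep the diagonal structure, and it was not known whether it can be removed. The obstacle is that the estimate in [5] bounds a difference of $Z$'s only by the square root of the difference of the $Y$'s.

### 1.3 New results

A *pattern* $\Pi$ is a directed multigraph on $\{1,\dots,n\}$, without loops, whose edges are labelled $y$ or $z$. A generator *has pattern $\Pi$* if each $F^l$ depends only on

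- $(t,\omega,y^l,z^l)$,
- the $y^j$ for which there is a $y$-edge $l\to j$, and
- the $z^j$ for which there is a $z$-edge $l\to j$.

Let $r(l)$ be the supremum of the number of $z$-edges traversed by a directed walk starting at $l$. The *depth* of $\Pi$ is $r=\max_l r(l)$. It is finite exactly when no $z$-edge lies on a directed cycle. Liu's hypothesis is $r=0$.

**Theorem A (sharp coupling condition).**

1. Suppose $r<\infty$. For every $(\xi,F)\in\mathcal D$ with pattern $\Pi$, equation (1) has exactly one solution. It belongs to $\mathfrak S^\alpha$ for all $1<\alpha<\beta$. The solutions for $(\xi,F)$ and $(\xi',F)$ satisfy
$$\|Y'^l-Y^l\|_{S^\alpha}+\|Z'^l-Z^l\|_{H^\alpha}^2\le C\|\xi'-\xi\|_\beta^{\,2^{-r(l)}}. \tag{2}$$
The constant is uniform when $\|\xi\|_\beta$, $\|\xi'\|_\beta$ and $\|F(\cdot,0,0)\|_{M^\beta}$ stay bounded.
2. Suppose $r<\infty$ and $G$ is nonlinear. For each $l$, the exponent $2^{-r(l)}$ in the estimate for $Y^l$ cannot be increased.
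3. Suppose $r=\infty$ and $G$ is nonlinear. Some data in $\mathcal D$ with pattern $\Pi$ have a continuum of solutions, and some have no solution. In both cases one can take $\xi$ bounded, $g=0$, and $f$ linear with deterministic coefficients.

Give $\mathcal D$ the topology in which $D_k\to D$ means that $\xi_k\to\xi$ in $L_G^\beta$ and $F_k(\cdot,y,z)\to F(\cdot,y,z)$ in $M_G^\beta$ for every $(y,z)$. Restriction to rational $(y,z)$ identifies $\mathcal D$ with a closed subset of a countable product of Banach spaces. Hence $\mathcal D$ is completely metrizable.

Call $D$ *well posed* if it has exactly one solution $\Theta$ and the following holds: whenever $D_k\to D$ and $\Theta_k$ is a solution for $D_k$, we have $\Theta_k\to\Theta$ in $\mathfrak S^\alpha$ for all $1<\alpha<\beta$.

**Theorem B (full coupling).** The well-posed data form a dense $G_\delta$ subset of $\mathcal D$.

Theorem B has no structural, smallness or Markovian assumption. By Theorem A, its exceptional set is nonempty whenever $n\ge2$ and $G$ is nonlinear. That set can contain very simple equations.

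**Theorem C.** Let $d=1$, $n=2$, and let $G$ be nonlinear. Take $g=0$ and $f(z^1,z^2)=(z^2,z^1)$, where superscripts denote components. For $\xi=(|B_T|^2,|B_T|^2)$, equation (1) has exactly one solution. For $\xi=(|B_T|^2,-|B_T|^2)$, it has a continuum of solutions.

These results concern the Lipschitz class and the solution spaces of [9]. They do not cover quadratic or reflected equations. Liu's supplementary conclusion $Y\in M_G^\beta$ for $r=0$ is not claimed for $r\ge1$.

## 2. Preliminaries

Let $\mathcal P$ be the set of probability measures dominated by $\hat{\mathbb E}$ on bounded Lipschitz cylinder functions. Write $\|X\|_p=\sup_{P\in\mathcal P}\|X\|_{L^p(P)}$. We use the following known facts.

**(P1)** [2, 12]. Under each $P\in\mathcal P$, $B$ is a continuous martingale with $d\langle B\rangle/dt\in\Gamma$, and G-integrals agree with the usual integrals. In particular, $|dA/dt|\le c_0$ for a constant $c_0$. The law $P^\Sigma$ of Brownian motion with covariance $\Sigma\in\Gamma$ belongs to $\mathcal P$. For $X\in L_G^1$, the map $P\mapsto E_PX$ is weakly continuous on $\mathcal P$.

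**(P2)** [13, 6]. Let $\mathcal P(t,P)=\{Q\in\mathcal P:Q=P\text{ on }\mathcal F_t\}$. For $X\in L_G^1$,
$$\hat{\mathbb E}_t[X]=\operatorname*{ess\,sup}_{Q\in\mathcal P(t,P)}E_Q[X\mid\mathcal F_t]\qquad P\text{-a.s.}$$
Thus $\hat{\mathbb E}_t[X]$ is a $P$-supermartingale. Also, for $K\in\mathcal A_G^p$ and $t\le s$,
$$\operatorname*{ess\,inf}_{Q\in\mathcal P(t,P)}E_Q[K^l_t-K^l_s\mid\mathcal F_t]=0. \tag{3}$$

**(P3)** [9, Theorem 3.5 and Proposition 3.8]. Diagonal data in $\mathcal D(q,L)$ have exactly one solution in $\mathfrak S^p$ for each $1<p<q$. For two such data,
$$|Y'_t-Y_t|^p\le C\,\hat{\mathbb E}_t\Big[\Big(|\xi'-\xi|+\int_0^T|F'-F|(s,Y_s,Z_s)\,ds\Big)^p\Big].$$

**(P4)** [9, Lemma 3.3]. If $\varphi(\cdot,x)\in M_G^p$ for every $x$, $\varphi$ is uniformly Lipschitz in $x$, and $X\in M_G^p$, then $\varphi(\cdot,X)\in M_G^p$.

Recall that $H_G^p\subset M_G^p$ for $p\le2$. If an element of $L_G^p$, $S_G^p$, $H_G^p$ or $M_G^p$ has finite norm for an exponent $q>p$, then it belongs to the corresponding space for every exponent below $q$. Indeed, its truncations belong to all these spaces, converge for exponent $p$, and are bounded for exponent $q$; now interpolate. We use this without further comment.

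Finally, let $1\le\alpha<p<q$, let $0\le X\in L_G^q$, and put $m_t=\hat{\mathbb E}_t[X^p]^{1/p}$. This process is continuous, by (P3) with zero generator. Integrating the maximal inequality for the nonnegative supermartingale $m^p$ gives
$$E_P\Big[\sup_{s\ge t}m_s^\alpha\,\Big|\,\mathcal F_t\Big]\le\frac p{p-\alpha}\,m_t^\alpha. \tag{4}$$

The results of Sections 3 and 4 hold, with the same proofs, on any subinterval of $[0,T]$.

## 3. A uniqueness principle for fully coupled systems

A *candidate* is a triple $\Theta\in\mathfrak S^p$ together with a process $\Phi\in M_G^p$, for some $p>1$, such that
$$dY^l=-\Phi^l\cdot dA+Z^l\,dB+dK^l.$$
Its *defect* with respect to $D=(\xi,F)$ is
$$\mathcal E(\Theta,D)=|Y_T-\xi|+\int_0^T|\Phi_s-F(s,Y_s,Z_s)|\,ds.$$
A solution, with $\Phi=F(\cdot,Y,Z)$, is a candidate with zero defect.

For two candidates, write $w=Y'-Y$ and $\zeta=Z'-Z$. Given a starting time $t$, define for $s\ge t$
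$$W_s=\sup_{[t,s]}|w|,\quad S_s=\Big(\int_t^s|\zeta|^2\Big)^{1/2},\quad I_s=\int_t^s|\Phi'-\Phi|,\quad \kappa^l_s=K^l_t-K^l_s,\quad\kappa_s=\sum_l\kappa^l_s.$$

The next lemma is a one-sided form of the $Z$-estimate in [5]. Its point is that $K'$ does not appear.

**Lemma 1.** Under each $P\in\mathcal P$,
$$S_s^2\le CW_s(W_s+\kappa_s+I_s)+\mathcal N_s, \tag{5}$$
where $\mathcal N$ is a continuous local martingale with $\mathcal N_t=0$ and $\langle\mathcal N\rangle_s\le CW_s^2S_s^2$. The same inequality holds for each component separately.

*Proof.* Put $\Delta_s=\max_{[t,s]}w^l-w^l_s$, so that $0\le\Delta_s\le2\sup_{[t,s]}|w^l|$. The running maximum increases only when $\Delta=0$. Itô's formula therefore gives
$$\langle w^l\rangle_s-\langle w^l\rangle_t=\Delta_s^2+2\int_t^s\Delta\,\big(-(\Phi'^l-\Phi^l)\cdot dA+\zeta^l\,dB+dK'^l-dK^l\big).$$
Discard the term $\Delta\,dK'^l\le0$, use non-degeneracy on the left, and sum over $l$. ∎

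Take $t=0$. Localization and the Burkholder–Davis–Gundy and Young inequalities turn the componentwise form of (5) into
$$\|\zeta^l\|_{H^p}^2\le C\|w^l\|_{S^p}\big(\|w^l\|_{S^p}+\|K_T\|_p+\|I_T\|_p\big). \tag{6}$$

Now fix $D\in\mathcal D$ and a starting time $t$. Let
$$R_s=\int_t^s\big(|\Phi-F(\cdot,Y,Z)|+|\Phi'-F(\cdot,Y',Z')|\big).$$
Since $I_s\le R_s+C(W_s+S_s)$, inequality (5) gives
$$S_s^2\le V_s+2\mathcal N_s,\qquad V_s:=C(W_s^2+W_s\kappa_s+R_s^2). \tag{7}$$
Estimate $\zeta$ from (7) in the same way, and then estimate $K'-K$ from the dynamics. This yields
$$\|\Theta'-\Theta\|_p\le C\Big(\|w\|_{S^p}+\|w\|_{S^p}^{1/2}\|K_T\|_p^{1/2}+\|\mathcal E(\Theta,D)\|_p+\|\mathcal E(\Theta',D)\|_p\Big). \tag{8}$$
Because we localize, the left sides of (6) and (8) need not be assumed finite.

**Definition.** A solution $\Theta$ for $D$ is *rigid* if one of the following holds for some constant $\Lambda$.

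- **(a)** $K^j_t-K^j_s\le\Lambda(K^l_t-K^l_s)$ for all $j,l$ and $t\le s$.
- **(b)** $|F(t,Y_t,Z_t+z)-F(t,Y_t,Z_t)|\le\Lambda|z|^2$ for all $z$, and $K$ has a deterministic modulus of continuity $\varpi$.

**Proposition 2.** Let $\Theta$ be a rigid solution for $D$, and let $\Theta'$ be a candidate. Suppose that $1<p<q$, $w\in S_G^q$ and $\mathcal E:=\mathcal E(\Theta',D)\in L_G^q$. Then
$$|Y'_t-Y_t|\le C\,\hat{\mathbb E}_t[\mathcal E^p]^{1/p},$$
where $C$ depends only on $p,n,G,T,L,\Lambda,\varpi$. In particular, a rigid solution is the only solution.

*Proof.* For $\varepsilon>0$, put
$$m_t=\hat{\mathbb E}_t\big[(\mathcal E+\varepsilon\sup_{[0,T]}|w|)^p\big]^{1/p}.$$
Let $a(t)$ be the least nonnegative constant such that $|w_s|\le a(t)m_s$ on $[t,T]$, quasi-surely. Then $a(t)\le1/\varepsilon$ and $a(T)\le1$. We bound $a(0)$ independently of $\varepsilon$.

Fix an interval $[t_0,t_1]$ of length $h\le1$, a starting time $t\in[t_0,t_1]$, and $P\in\mathcal P$. Write $E=E_P[\,\cdot\mid\mathcal F_t]$. The symbols $W,S,I,R,V,\kappa$ without a time index denote values at $t_1$.

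*Step 1: domination.* We use Lenglart's argument [4]. For $x>0$, let $\tau$ be the first time $V_s\ge x$, capped at $t_1$. Then (7) gives $ES_\tau^2\le E[V\wedge x]$; note that $S_\tau=0$ if $V_t\ge x$. Since $S^2\wedge x\le S_\tau^2+x\mathbf 1_{\{V\ge x\}}$, we get $E[S^2\wedge x]\le2E[V\wedge x]$.

The concave functions $\Psi(y)=\sqrt y$ and $\Psi(y)=\min(y,\sqrt{hy})$ are positive mixtures of the functions $y\wedge x$. For both of them, therefore,
$$E\Psi(S^2)\le2E\Psi(V). \tag{9}$$

*Step 2: the drift.* We claim that, for every $l$,
$$c_0EI\le E\kappa^l+\eta(h)EW+CER, \tag{10}$$
where $\eta(h)\to0$ as $h\to0$, and $\eta$ depends only on the parameters in the statement.

In case (a), use $I\le R+LhW+L\sqrt h\,S$. By (9),
$$ES\le CE[W+\sqrt{W\kappa}+R].$$
Now $\kappa\le n\Lambda\kappa^l$ and $C\sqrt{hW\kappa^l}\le\kappa^l+C^2hW$. This proves (10).

In case (b), take $\Psi(y)=\min(y,\sqrt{hy})$. Then $I\le R+LhW+C\Psi(S^2)$. Subadditivity of $\Psi$ gives
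$$\Psi(V)\le C(\sqrt h\,W+W\kappa+R).$$
Since $\kappa\le n\varpi(h)$, inequality (9) again proves (10).

*Step 3: eliminating $K$ and $K'$.* Put $\kappa'^l=K'^l_t-K'^l_{t_1}$. Conditioning the dynamics of $w^l$ gives
$$|w^l_t-E\kappa'^l+E\kappa^l|\le E|w_{t_1}|+c_0EI.$$
By (P2), Jensen's inequality and (4),
$$E|w_{t_1}|\le a(t_1)m_t,\qquad EW\le\tfrac p{p-1}a(t_0)m_t,\qquad ER\le m_t.$$
Set $\rho=a(t_1)+\frac p{p-1}\eta(h)a(t_0)+C$. Using (10), we obtain
$$-\rho m_t-2E\kappa^l\le w^l_t\le\rho m_t+E\kappa'^l.$$
These inequalities also hold with $P$ replaced by any $Q\in\mathcal P(t,P)$. Apply (3) to each side separately to get $|w^l_t|\le\rho m_t$. By continuity of $w$ and $m$, it follows that $a(t_0)\le\sqrt n\,\rho$.

Choose $h$ dividing $T$ so that $\sqrt n\frac p{p-1}\eta(h)\le\frac12$. Since $a(t_0)$ is finite, we have $a(t_0)\le2\sqrt n\,(a(t_1)+C)$. After $T/h$ steps, this bounds $a(0)$ independently of $\varepsilon$. Let $\varepsilon\to0$.

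If $\Theta'$ is a solution, then $Y'=Y$, and (8) gives $\Theta'=\Theta$. ∎

**Corollary 3.** Every solution for any $D\in\mathcal D$ belongs to $\mathfrak S^\alpha$ for all $1<\alpha<\beta$, and
$$\|\Theta\|_\alpha\le C\big(\|\xi\|_\beta+\|F(\cdot,0,0)\|_{M^\beta}\big),$$
where $C$ depends only on $\alpha,\beta,n,G,T,L$.

*Proof.* The zero triple is a rigid solution, of type (a), for the data $(0,F-F(\cdot,0,0))$. The defect of $\Theta$ with respect to these data is
$$X=|\xi|+\int_0^T|F(s,0,0)|\,ds\in L_G^\beta.$$
Apply Proposition 2 with $p$ close to $1$. Jensen's inequality and (4) then show that $Y\in S_G^\alpha$ for every $\alpha<\beta$. We may therefore apply the proposition again with $p=(\alpha+\beta)/2$, which gives the stated uniform bound for $Y$. The bounds for $Z$ and $K$ follow from (8), with zero as the unprimed triple. ∎

## 4. Proof of Theorem A(1)

Call the strongly connected components of $\Pi$ *blocks*. Order them so that every edge leaving a block ends in an earlier block. Since $r<\infty$, there is no $z$-edge within a block. The function $r(l)$ is constant on each block.

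Suppose the earlier blocks have been solved uniquely, with solutions in $\mathfrak S^q$ for some $1<q<2\wedge\beta$. Substitute these solutions into the generators of the next block. By (P4), the result is a diagonal system with data of exponent $q$. By (P3), it has a unique solution. Induction gives existence and uniqueness, and Corollary 3 gives integrability for all $\alpha<\beta$.

We prove (2) by induction over blocks, simultaneously for all $\alpha<\beta$. Put $\delta=\|\xi'-\xi\|_\beta$, which is bounded, and fix $1<p<2\wedge\beta$. For $l$ in the current block, (P3) gives $|w^l_t|\le C\hat{\mathbb E}_t[X^p]^{1/p}$, where
$$X=|\xi'-\xi|+\int_0^T\Big(\sum_{j\in J_y}|w^j_s|+\sum_{j\in J_z}|\zeta^j_s|\Big)ds.$$
Here $J_y$ and $J_z$ are the sets of endpoints of the $y$-edges and $z$-edges leaving the block.

We have $r(j)\le r(l)$ on $J_y$ and $r(j)+1\le r(l)$ on $J_z$. The induction hypothesis thus gives $\|X\|_\gamma\le C\delta^{2^{-r(l)}}$ for every $\gamma<\beta$. Jensen's inequality and (4) give the same bound for $\|w^l\|_{S^\alpha}$. Finally, (6) and Corollary 3 give $\|\zeta^l\|_{H^\alpha}^2\le C\|w^l\|_{S^\alpha}$. ∎

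## 5. Proof of Theorem B

The category argument goes back to Orlicz and to Lasota and Yorke [3]. Bahlali, Mezerdi and Ouknine [1] used it for classical BSDEs with continuous coefficients. In those settings, locally Lipschitz or Lipschitz equations supply a dense set of well-posed problems. Here Lipschitz equations can be ill posed, so a different dense set is needed.

**Lemma 4.** The data that have a rigid solution are dense in $\mathcal D$.

*Proof.* Compose $\xi$ and $F$ with the projections onto large balls. This preserves the Lipschitz constant and approximates the data in $\mathcal D$. We may therefore assume that $\xi$ and $F$ are bounded. Fix $\delta>0$.

*Step 1: an approximate solution.* Take a grid $t_i=ih$ on $[0,T]$, put $Y_T=\xi$, and work backwards. On $[t_i,t_{i+1}]$, use (P3) twice, both times with terminal value $Y_{t_{i+1}}$.

- Let $(\bar Y,\bar Z,\bar K)$ solve the equation with zero generator. Set $\Phi_s=F(s,\bar Y_s,\bar Z_s)$.
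- Let $(Y,Z,K)$ solve the equation whose generator is the given process $\Phi$.

The pieces of $(Y,Z,K)$ form the solution on $[0,T]$ for the bounded data $(\xi,\Phi)$. It belongs to $\mathfrak S^q$ for every $q$. On each grid interval,
$$\bar Y^l_t=\hat{\mathbb E}_t[Y^l_{t_{i+1}}],\qquad Y^l_t=\hat{\mathbb E}_t\Big[Y^l_{t_{i+1}}+\int_t^{t_{i+1}}\Phi^l\cdot dA\Big].$$
Hence $|Y-\bar Y|\le Ch$ and $|Y|\le C$. Taking expectations in the equation gives $E_P|K_T|\le C$. These constants are independent of $h$ and $P$.

Apply Lemma 1, with the barred triple as the primed one:
$$E_P\int_{t_i}^{t_{i+1}}|\bar Z-Z|^2\,ds\le Ch\Big(h+\sum_lE_P[K^l_{t_i}-K^l_{t_{i+1}}]\Big).$$
Summing over $i$ gives $\|\bar Z-Z\|_{M^2}^2\le Ch$. Thus $\Phi-F(\cdot,Y,Z)$ tends to zero in $M_G^2$ as $h\to0$. It is uniformly bounded, so it also tends to zero in $M_G^\beta$. Fix $h$ such that
$$\|\Phi-F(\cdot,Y,Z)\|_{M^\beta}\le\delta.$$

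*Step 2: regularizing $K$.* For $\varepsilon>0$ and another uniform grid $(s_i)$ of mesh $h'$, define
$$\tilde K^l_t=\sum_i\max\big(K^l_{t\wedge s_{i+1}}-K^l_{t\wedge s_i},\,-\varepsilon\big).$$
For $t\le s$, we have $K^l_s-K^l_t\le\tilde K^l_s-\tilde K^l_t\le0$. Applying $\hat{\mathbb E}_t$ shows that $\tilde K\in\mathcal A_G^q$ for every $q$.

Write $\operatorname{osc}_{h'}X=\sup_{|s-t|\le h'}|X_s-X_t|$. Then
$$\operatorname{osc}_{h'}\tilde K^l\le2\varepsilon,\qquad\sup_t|\tilde K^l_t-K^l_t|\le\varepsilon^{-1}|K^l_T|\operatorname{osc}_{h'}K^l.$$
For $X\in S_G^q$, we have $\|\operatorname{osc}_{h'}X\|_q\to0$ as $h'\to0$, by density of cylinder processes. Hölder's inequality now gives $\tilde K\to K$ in $S_G^\beta$.

Apply this operation repeatedly, using $\varepsilon=1/j$ and an $S^\beta$-error of at most $2^{-j}\delta$ at the $j$-th stage. Each stage reduces the size of all increments, so earlier oscillation bounds persist. The limit $K^\circ\in\mathcal A_G^\beta$ has a deterministic modulus of continuity, and $\|K^\circ-K\|_{S^\beta}\le\delta$.

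*Step 3: flattening the generator.* Let $\pi(z)=(1-\delta/|z|)^+z$, with $\pi(0)=0$. This map is $1$-Lipschitz and satisfies $|\pi(z)-z|\le\delta$ and $|\pi(z)|\le|z|^2/\delta$. Put $Y^\circ=Y+K^\circ-K$, $\xi^\circ=Y^\circ_T$, and
$$F^\circ(t,y,z)=F\big(t,y,Z_t+\pi(z-Z_t)\big)+\Phi_t-F(t,Y^\circ_t,Z_t).$$

By (P4) and boundedness of $F^\circ$, we have $(\xi^\circ,F^\circ)\in\mathcal D$. The triple $(Y^\circ,Z,K^\circ)$ is a solution for these data. It satisfies (b) with $\Lambda=L/\delta$. Finally, $\|\xi^\circ-\xi\|_\beta\le\delta$ and
$$\sup_{y,z}|F^\circ-F|(t,y,z)\le L\delta+|\Phi_t-F(t,Y_t,Z_t)|+L|K^\circ_t-K_t|.$$
The right side has $M^\beta$-norm at most $C\delta$. ∎

**Lemma 5.** If $D_k\to D$ and $\Theta_k$ is a solution for $D_k$, then $\|\mathcal E(\Theta_k,D)\|_\gamma\to0$ for every $1<\gamma<\beta$.

*Proof.* Let $\mathcal X$ be a finite $\varepsilon$-net of $\{|y|+|z|\le M\}$ for the norm $|y|+|z|$. Then
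$$|F_k-F|(t,y,z)\le\sum_{x\in\mathcal X}|F_k-F|(t,x)+2L\varepsilon+2L(|y|+|z|-M)^+.$$
Choose $\theta\in(0,1)$ with $(1+\theta)\gamma<\beta$, and put $X_k=(\int_0^T(|Y_k|+|Z_k|)^2dt)^{1/2}$. By Corollary 3, the norms $\|X_k\|_{(1+\theta)\gamma}$ are bounded. Moreover,
$$\int_0^T(|Y_k|+|Z_k|-M)^+dt\le\min(\sqrt T X_k,\,X_k^2/M)\le CM^{-\theta}X_k^{1+\theta}.$$
Hence $\limsup_k\|\mathcal E(\Theta_k,D)\|_\gamma\le C(\varepsilon+M^{-\theta})$. Let $\varepsilon\to0$ and $M\to\infty$. ∎

*Proof of Theorem B.* Fix $\alpha_0\in(1,\beta)$ and define
$$o(D)=\inf_U\operatorname{diam}_{S^{\alpha_0}}\{Y:(Y,Z,K)\text{ is a solution for some }D'\in U\},$$
where $U$ ranges over open neighbourhoods of $D$. Each set $\{o<1/k\}$ is open, so $\{o=0\}$ is a $G_\delta$ set.

If $D$ has a rigid solution, then $o(D)=0$, by Lemma 5, Proposition 2 and (4). Thus $\{o=0\}$ is dense, by Lemma 4. Every well-posed $D$ also has $o(D)=0$. It remains to prove the converse.

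Suppose $o(D)=0$. By Lemma 4, there are data $D_k\to D$ with solutions $\Theta_k$. For any such sequence, $(Y_k)$ is Cauchy in $S_G^{\alpha_0}$. By (8), Lemma 5 and Corollary 3, $(\Theta_k)$ converges to some $\Theta$ in $\mathfrak S^{\alpha_0}$. Lemma 5 and the Lipschitz condition let us pass to the limit in (1), so $\Theta$ is a solution for $D$.

Interlacing two such sequences shows that the limit does not depend on the sequence. This gives stability and, by taking constant sequences, uniqueness. Corollary 3 and interpolation extend the convergence to every $\alpha<\beta$. ∎

## 6. Sharpness

In this section $G$ is nonlinear. Choose a unit vector $e\in\mathbb R^d$ such that
$$\{e^\top\Sigma e:\Sigma\in\Gamma\}=[\sigma_-^2,\sigma_+^2],\qquad0<\sigma_-<\sigma_+.$$
Put $b=e\cdot B$ and define two non-decreasing *clocks*
$$\tau^+_t=\frac{\langle b\rangle_t-\sigma_-^2t}{\sigma_+^2-\sigma_-^2},\qquad\tau^-_t=t-\tau^+_t.$$
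Then $d\langle b\rangle=\sigma_+^2d\tau^++\sigma_-^2d\tau^-$.

For $\eta\in M_G^1$, the process $\int\eta\,d\langle b\rangle-\int(\sigma_+^2\eta^+-\sigma_-^2\eta^-)\,dt$ is a non-increasing G-martingale [12]. Consequently, so is $-\int\mu\,d\tau^\pm$ for every bounded $\mu\ge0$ in $M_G^1$. The choice of clock may change at deterministic times.

### 6.1 Transferring a perturbation along an edge

The next lemma moves a perturbation from one component to another. Along a $z$-edge, the transferred perturbation can be made arbitrarily small.

**Lemma 6.** Let $(\tau,\tau')$ be the two clocks, in either order. Fix a subinterval of $[0,T]$ of length $h$, a number $\lambda\ge1$, and $c\in\{0,1\}$. Each system below is satisfied by bounded processes $u,v\in S_G^2$, with bounded coefficients in $M_G^2$, such that $(u,v)=(1,0)$ at the left endpoint and $u=0$ at the right endpoint.

**(y)**
$$du=-v\,dt+\mu\,d\tau,\qquad dv=\nu\,d\tau'.$$
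Here $|v|\le2/h$, and all the processes are bounded by $C/h^2$.

**(z)**
$$du=-\zeta^v\,dt+\zeta^u\,db+\mu\,d\tau,\qquad dv=-c\,\zeta^u\,dt+\zeta^v\,db+\nu\,d\tau'.$$
Here $|v|\le C/(\lambda h)$, and all the processes are bounded by $C\lambda/h$.

The constant $C$ depends only on $\sigma_\pm$ and $T$.

*Proof.* Measure time and both clocks from the left endpoint, so that $\tau_t+\tau'_t=t$.

For (y), direct differentiation shows that we can take
$$u=\frac{(h-\tau)^2-(\tau')^2}{h^2},\qquad v=\frac{2\tau'}{h^2},\qquad\mu=-\frac{2(h-t)}{h^2},\qquad\nu=\frac2{h^2}.$$

For (z), write $d\langle b\rangle=\varsigma\,d\tau+\varsigma'd\tau'$, where $\{\varsigma,\varsigma'\}=\{\sigma_-^2,\sigma_+^2\}$. Consider
$$dN=\lambda(1-N^2)\,db-\tfrac12\varsigma'\lambda^2N^3\,d\tau',\qquad N_0=0.$$
To construct $N$, replace it in the coefficients by its projection onto $[-1,1]$. This gives a Lipschitz G-SDE, which has a solution [12]. Outside $[-1,1]$, the diffusion coefficient vanishes and the drift points inwards. So no excursion outside $[-1,1]$ can occur, and $N$ solves the displayed equation.

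Put $J=1-N^2$ and $\gamma=2\varsigma'\lambda^2$. In Itô's formula the terms $N^4d\tau'$ cancel, leaving
$$dJ=-2\lambda NJ\,db-\varsigma\lambda^2J^2\,d\tau-\gamma(J-\tfrac12)\,d\tau'.$$
Define
$$\phi(t)=\frac{1-\exp(-\gamma(h-t))}\gamma,\qquad U_t=\frac{h-t}2+\phi(t)\big(J_t-\tfrac12\big).$$
Since $\phi'=\gamma\phi-1$,
$$dU=-J\,dt-2\lambda\phi NJ\,db+\phi\big(\gamma(J-\tfrac12)-\varsigma\lambda^2J^2\big)\,d\tau.$$
Also $U_h=0$, and $U_0$ is a constant in $[h/2,h]$. Set
$$u=\frac U{U_0},\qquad\zeta^u=-\frac{2\lambda\phi NJ}{U_0},\qquad\mu=\frac{\phi\big(\gamma(J-\frac12)-\varsigma\lambda^2J^2\big)}{U_0},$$
$$v_t=\frac{N_t}{\lambda U_0}-c\int_0^t\zeta^u_s\,ds,\qquad\zeta^v=\frac J{U_0},\qquad\nu=-\frac{\varsigma'\lambda N^3}{2U_0}.$$
These processes satisfy (z). The bounds follow from $|N|\le1$ and $0\le\phi\le\min(h,1/\gamma)$. ∎

### 6.2 Following a walk

We take $L=1$. For another $L>0$, multiply the generator below by $L$ and divide $(v,\zeta^v,\nu)$ by $L$. Only the constants change.

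Take a finite or infinite walk $l_0\to l_1\to\cdots$ in $\Pi$. Take corresponding intervals $[t_k,t_{k+1})$ that partition $[t_0,T)$, and numbers $\lambda_k\ge1$. Let $g=0$. On the $k$-th interval, define
$$f^{l_k}(t,y,z)=\begin{cases}y^{l_{k+1}}&\text{if the edge has label }y,\\ e\cdot z^{l_{k+1}}&\text{if the edge has label }z,\end{cases}$$
and set the other components to zero. Let $f=0$ before $t_0$. This generator is linear and deterministic, has pattern $\Pi$, and does not depend on the $\lambda_k$.

On the $k$-th interval, assign to component $l_k$ the clock $\tau^-$ if $k$ is even and $\tau^+$ if $k$ is odd. Assign the opposite clock to all other components. Let $\mathcal T^l$ be the accumulated clock of component $l$, starting from zero at $t_0$.

Put $a_0=1$. On the $k$-th interval, apply the version of Lemma 6 that matches the edge, with $c=0$, $\lambda=\lambda_k$, and $\tau$ the clock of $l_k$. Define
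$$(w^{l_k},\zeta^{l_k},\mu^{l_k})=a_k(u,\zeta^ue,\mu),\qquad(w^{l_{k+1}},\zeta^{l_{k+1}},\mu^{l_{k+1}})=a_k(v,\zeta^ve,\nu).$$
Here $\zeta^u=\zeta^v=0$ for a $y$-edge, and all other components are zero. Put $a_{k+1}=a_kv_{t_{k+1}}$. Then $w$ is continuous, $w^{l_0}_{t_0}=1$, and
$$dw^l=-f^l(t,w,\zeta)\,dt+\zeta^l\,dB+\mu^l\,d\mathcal T^l. \tag{11}$$

Let $\bar Y$ solve the linear forward equation
$$d\bar Y^l=-f^l(t,\bar Y,0)\,dt-d\mathcal T^l,\qquad\bar Y_{t_0}=0.$$
It is bounded, and Picard iteration shows that it belongs to every $S_G^q$.

In each application below, $w$, $\zeta$ and the $\mu^l$ are bounded on $[t_0,T]$ and belong to the required G-spaces. Call $\theta\in\mathbb R$ *admissible* if $|\theta\mu^l|\le1$ for all $l$. For admissible $\theta$, the triple
$$Y^\theta=\bar Y+\theta w,\qquad Z^\theta=\theta\zeta,\qquad K^{\theta,l}=-\int_{t_0}^\cdot(1-\theta\mu^l)\,d\mathcal T^l \tag{12}$$
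is a solution of (1) on $[t_0,T]$, with terminal value $\bar Y_T+\theta w_T$.

### 6.3 Proof of Theorem A(2)

If $r(l)=0$, take $F=0$ and constant terminal values.

Otherwise, choose a finite walk from $l_0=l$ with exactly $r(l)$ edges labelled $z$. Let $t_0=0$ and use intervals of equal length. For $0<\varepsilon<1$, take $\lambda=\varepsilon^{-2^{j-1}}$ on the $j$-th $z$-edge.

By Lemma 6, the amplitude after $j$ such edges satisfies $|a_k|\le C\varepsilon^{2^j-1}$. During the $j$-th $z$-edge, every $|\mu^i|$ is at most
$$C\varepsilon^{2^{j-1}-1}\varepsilon^{-2^{j-1}}=C/\varepsilon.$$
During the $y$-edges it is at most $C$. Thus $\theta=\varepsilon/C$ is admissible.

Compare (12) for this $\theta$ and for $0$. The generator is the same and does not depend on $\varepsilon$. The terminal values are uniformly bounded and differ by at most $C\varepsilon^{2^{r(l)}}$. The values of $Y^l_0$ differ by $\varepsilon/C$. Letting $\varepsilon\to0$ rules out every exponent greater than $2^{-r(l)}$. ∎

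### 6.4 Proof of Theorem A(3)

Choose a directed cycle of length $m$ that contains a $z$-edge, and traverse it indefinitely. Take
$$t_k=T-(T-t_0)2^{-k},\qquad\lambda_k=2^{(m+1)k}.$$
Any $m$ consecutive edges include a $z$-edge. Lemma 6 therefore gives
$$\|a_{k+m}\|_\infty\le C\,2^{mk}\,2^{-(m+1)k}\|a_k\|_\infty=C\,2^{-k}\|a_k\|_\infty.$$
So $\|a_k\|_\infty$ decays faster than every geometric sequence.

On the $k$-th interval, $w$, $\zeta$ and the $\mu^l$ are bounded by $C2^{(m+2)k}\|a_k\|_\infty$, which tends to zero. They are thus bounded. They are also uniform limits of their stopped or truncated versions, so they belong to the required G-spaces for every exponent. Equation (11) holds up to $T$, with $w_T=0$.

*Non-uniqueness.* Take $t_0=0$. All sufficiently small $\theta$ are admissible. The solutions (12) have the same bounded terminal value $\bar Y_T$, but $Y^{\theta,l_0}_0=\theta$.

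*Non-existence.* Take $t_0=T/2$ and fix an admissible $\theta>0$. For $k\ge1$, define $\Theta_k$ on $[t_0,t_k]$ by (12) with parameter $(-1)^k\theta$. Continue it on $[t_k,T]$ with $Z=0$, $K$ constant, and $dY=-f(t,Y,0)\,dt$. This is a solution on $[t_0,T]$. Its terminal value $\xi_k$ satisfies
$$\|\xi_k-\bar Y_T\|_\infty\le C(T-t_k)+\theta\|a_k\|_\infty\longrightarrow0.$$

Let $\vartheta=\tau^+_{t_0}/t_0\in[0,1]$. Choose Lipschitz functions $\chi_k:[0,1]\to[0,1]$ with disjoint supports and with $\chi_k=1$ near $1/k$. Define
$$\xi=\bar Y_T+\sum_{k\ge1}\chi_k(\vartheta)(\xi_k-\bar Y_T).$$
The series converges uniformly, so $\xi$ is bounded and belongs to every $L_G^q$.

Suppose $\Theta=(Y,Z,K)$ is a solution for $(\xi,f)$. Restrict it to $[t_0,T]$ and subtract $K_{t_0}$ from $K$. Choose a Lipschitz function $\psi_k\ge0$ supported in $\{\chi_k=1\}$, with $\psi_k(1/k)=1$.

The generator is linear, and $\psi_k(\vartheta)$ is a bounded, nonnegative, $\mathcal F_{t_0}$-measurable element of $L_G^1$. Hence $\psi_k(\vartheta)\Theta$ and $\psi_k(\vartheta)\Theta_k$ are both solutions on $[t_0,T]$. They have the same terminal value $\psi_k(\vartheta)\xi_k$.

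On $[t_k,T]$, the second solution has constant $K$, so it is rigid of type (a). The two solutions therefore agree there, by Proposition 2. On each of the $k$ earlier intervals, the generator has a pattern with a single edge. Applying Theorem A(1) backwards on these intervals gives
$$\psi_k(\vartheta)\,Y^{l_0}_{t_0}=\psi_k(\vartheta)\,(-1)^k\theta. \tag{13}$$

Choose $\Sigma_\pm\in\Gamma$ with $e^\top\Sigma_\pm e=\sigma_\pm^2$, and put $P_x=P^{(1-x)\Sigma_-+x\Sigma_+}$ for $x\in[0,1]$. Under $P_x$ we have $\vartheta=x$. By (13),
$$E_{P_{1/k}}\big[Y^{l_0}_{t_0}\big]=(-1)^k\theta.$$
But $P_{1/k}\to P_0$ weakly and $Y^{l_0}_{t_0}\in L_G^1$. This contradicts (P1). ∎

### 6.5 Proof of Theorem C

Take $e=1$. For $\xi=(|B_T|^2,|B_T|^2)$, Itô's formula gives the solution
$$Y^l_t=(B_t+T-t)^2+\sigma_+^2(T-t),\qquad Z^l_t=2(B_t+T-t),\qquad K^l_t=\langle B\rangle_t-\sigma_+^2t,$$
for $l=1,2$. Since $K^1=K^2$, it is rigid and hence unique.

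For $\xi=(|B_T|^2,-|B_T|^2)$, put $X_t=B_t-(T-t)$. One solution is
$$Y_t=\big(X_t^2+\sigma_+^2(T-t),\ -X_t^2-\sigma_-^2(T-t)\big),$$
$$Z_t=(2X_t,-2X_t),\qquad K_t=-(\sigma_+^2-\sigma_-^2)(\tau^-_t,\tau^+_t).$$

Run the construction of Section 6.4 with $t_0=0$ along the walk $1\to2\to1\to\cdots$ of $z$-edges, now taking $c=1$ in Lemma 6. The bounds are unchanged, so $w^1_0=1$ and $w_T=0$. Because $c=1$, equation (11) holds throughout $[0,T]$ with the generator $f(z^1,z^2)=(z^2,z^1)$. The accumulated clocks are $\mathcal T^1=\tau^-$ and $\mathcal T^2=\tau^+$.

For all sufficiently small $|\theta|$, we have $\sigma_+^2-\sigma_-^2-\theta\mu^l\ge0$ for $l=1,2$. Therefore
$$\Big(Y+\theta w,\ \ Z+\theta\zeta,\ \ \Big(-\int_0^\cdot(\sigma_+^2-\sigma_-^2-\theta\mu^l)\,d\mathcal T^l\Big)_{l=1,2}\Big)$$
is a solution with the same terminal value. Different values of $\theta$ give different values of the first component at time $0$. ∎
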